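# Estimation Error and Control Cost of Kalman Filters on Large Random Time-Invariant Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the steady-state performance of the Kalman filter and of the Linear Quadratic Gaussian (LQG) controller for a large time-invariant system whose state matrix has independent Gaussian entries. The error covariance solves an algebraic Riccati equation. Earlier spectral results concern recursions whose coefficients are redrawn at each step, or stable systems without measurements. Here the state matrix is drawn once, it may be unstable, and the noise and sensor matrices may be singular. We prove that the spectrum of the error covariance is asymptotically given by the unique solution of a scalar functional equation, and we deduce the information rate and the optimal LQG cost. When a small fraction $\alpha$ of the nodes is observed, the error is bounded in the stable phase, of order $\alpha^{-1/2}$ at the transition, and exponential in $1/\alpha$ in the unstable phase. The leading constants are computed in all three regimes.

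**Index Terms:** Large random matrices, Kalman filter, algebraic Riccati equation, LQG control, free probability, deterministic equivalents.

## I. Introduction

Since Kalman's work [1], optimal estimation and control of linear systems have rested on the algebraic Riccati equation [2], [3]. For a large network, the standard reference model takes a state matrix with independent random entries [4]. It is thus natural to ask how well such a system can be tracked or controlled through a given fraction of its nodes.

Several works show that the answer can depend exponentially on this fraction. Pasqualetti *et al.* [5] gave lower bounds on the open-loop control energy. Yan *et al.* [6] observed numerically, on stable undirected networks, that the worst-case energy is exponential in the inverse fraction of driver nodes. Tsiamis *et al.* [7] showed that the Riccati solution can be exponential in the controllability index. These results do not give the performance of the optimal filter for a random system.

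Random matrix theory has provided exact answers in two neighbouring situations. In the first, the random coefficients change with time. Vakili and Hassibi [8] obtained the limiting spectrum for certain Lyapunov and Riccati recursions of this kind, and matrix perpetuities are studied in [9]. In the second, the state matrix is fixed and there is no measurement, so that the equation is linear and the system must be stable. Symmetric state matrices are treated in [10]. For independent Gaussian entries, Zavatone-Veth [11] derived a closed functional equation by a formal free probability calculation, based on the gauge symmetry of circular elements. Covariance spectra near instability are studied in [12].

To our knowledge, the Riccati equation with a fixed random non-Hermitian state matrix has remained unsolved. The equation is nonlinear, its solution depends on the matrix that multiplies it, and for an unstable system even a dimension-free bound on the solution needs a proof.

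We solve this problem for centered Gaussian state matrices in discrete time, with sensors chosen independently of the state matrix. We first show that the Riccati iteration converges at a dimension-free rate. We then show that its successive steps decouple in the large system limit. This decoupling is related to the symmetry used in [11] and to the analysis of powers of $R$-diagonal elements in [13]. Each step is finally evaluated with the mutual information formula for doubly correlated Gaussian channels [14].

*Paper organization*

Section II describes the model and Section III the performance indices. Section IV gives their deterministic equivalents. Section V treats the observation of a fraction of the nodes. All proofs are in the appendices.

## II. System Model and Riccati Equation

Consider the $n$-dimensional system

$$
\mathbf x_{t+1}=A\mathbf x_t+\mathbf w_t,\qquad \mathbf y_t=C\mathbf x_t+\mathbf v_t .
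$$

The noises $\mathbf w_t$ and $\mathbf v_t$ are independent, white and Gaussian, with covariances $Q$ and $I$. The matrices $Q$ and $S=C^*C$ are deterministic. The matrix $A$ has i.i.d. centered Gaussian entries of variance $g^2/n$, with $g>0$. It is drawn once and is known to the observer. Either all quantities are real, or all are complex with circular Gaussian variables. For $g>1$ and large $n$, a positive fraction of the modes is unstable.

For $Y\ge0$, the measurement update and the Riccati map are

$$
\mathsf M(Y)=Y(I+SY)^{-1},\qquad \Phi(Y)=\mathsf M(AYA^*+Q).
$$

The steady-state filtering and prediction error covariances, $\Pi$ and $P$, satisfy

$$
\Pi=\Phi(\Pi),\qquad P=A\Pi A^*+Q. \tag{1}
$$

We write $\operatorname{tr}=\frac1n\operatorname{Tr}$ and usually omit the index $n$.

## III. Performance Indices

### A. Estimation error and information rate

The mean-square errors per node are $\operatorname{tr}\Pi$ and $\operatorname{tr}P$. The quantity

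$$
\mathcal I=\frac1n\log\det(I+SP)
$$

is the mutual information rate per node between states and observations in the complex case, and twice that rate in the real case.

### B. LQG cost

Add an input $B\mathbf u_t$ to the state equation, where $\mathbf u_t$ may depend on the observations up to time $t$. The aim is to minimize the long-run average of $\frac1n\mathbb E(\mathbf x_t^*Q_c\mathbf x_t+\|\mathbf u_t\|^2)$, with $B$ and $Q_c\ge0$ deterministic.

Put $S_c=BB^*$, and let $(\Pi_c,P_c)$ solve (1) with $(A^*,Q_c,S_c)$ in place of $(A,Q,S)$. By the separation theorem [3], the optimal cost is

$$
\mathcal J=\operatorname{tr}(P_cQ)+\operatorname{tr}\big(A\Pi A^*(P_c-\Pi_c)\big). \tag{2}
$$

## IV. Asymptotic Performance

### A. Assumptions

The gain $g$ is fixed and $n\to\infty$.

**Assumption 1.** There is $d<\infty$ such that $\|Q\|\le d$ and $\|S\|\le d$ for all $n$.

**Assumption 2.** There is $\varepsilon>0$ such that $\operatorname{tr}Q\ge\varepsilon$ and $\operatorname{tr}S\ge\varepsilon$ for all $n$.

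The matrices $Q$ and $S$ need not commute or be invertible, and their spectra need not converge.

### B. Deterministic equivalents

The matrices $Q$ and $S$ enter through the function

$$
\varphi(x,s)=\frac1n\log\det\big(I+(Q+xI)(S+sI)\big),\qquad x,s\ge0,
$$

whose partial derivatives are denoted by $\varphi_x$ and $\varphi_s$. Let $\mathcal P$ be the set of compactly supported probability measures on $[0,\infty)$. A measure $\nu\in\mathcal P$ is determined by its transform

$$
G_\nu(s)=\int\frac{\lambda}{1+s\lambda}\,\nu(d\lambda),\qquad s\ge0 .
$$

**Proposition 1.** For $\nu\in\mathcal P$ and $s\ge0$, the system

$$
x=g^2G_\nu(r),\qquad r=g^2\varphi_x(x,s) \tag{3}
$$

has exactly one nonnegative solution $(x,r)$. There is a measure $\mathcal R\nu\in\mathcal P$ such that

$$
G_{\mathcal R\nu}(s)=\varphi_s(x,s)\qquad\text{for all }s\ge0. \tag{4}
$$

The map $\mathcal R$ has exactly one fixed point $\mu_n$ in $\mathcal P$. Moreover $G_{\mathcal R^k\nu}(s)\to G_{\mu_n}(s)$ geometrically as $k\to\infty$, uniformly in $n$, $\nu$ and $s$.

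**Proposition 2.** The system

$$
x=g^2\varphi_s(x,s),\qquad s=g^2\varphi_x(x,s) \tag{5}
$$

has exactly one solution $(x_*,s_*)$ in $(0,\infty)^2$.

Define

$$
m=G_{\mu_n}(0),\qquad \bar{\mathcal I}=\varphi(x_*,s_*)-\frac{x_*s_*}{g^2}.
$$

**Theorem 1.** Let Assumptions 1 and 2 hold. There are constants $0<c\le M<\infty$, depending only on $(g,d,\varepsilon)$, such that almost surely, for all large $n$, equation (1) has a unique nonnegative solution and $cI\le\Pi\le MI$. Furthermore, the following limits hold almost surely.

1. *Spectrum.* For every continuous function $f$,
$$\operatorname{tr}f(\Pi)-\int f\,d\mu_n\to0.$$
In particular $\operatorname{tr}\Pi-m\to0$.

2. *Prediction error.* For deterministic matrices $D$ of bounded norm,
$$\operatorname{tr}(DP)-\operatorname{tr}(DQ)-g^2m\operatorname{tr}D\to0.$$

3. *Information rate.* $\mathcal I-\bar{\mathcal I}\to0$.

4. *LQG cost.* Suppose that $(Q_c,S_c)$ also satisfies both assumptions, and let $m_c$ be the corresponding value of $m$. Then
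$$
\mathcal J-\Big[\operatorname{tr}(QQ_c)+g^2\big(m\operatorname{tr}Q_c+m_c\operatorname{tr}Q\big)+g^2(g^2-1)\,m\,m_c\Big]\to0 .
$$

Appendix I proves the two propositions and the theorem.

**Remark 1.** The map $\mathcal R$ describes one Riccati step taken with a state matrix independent of the current covariance. Theorem 1 shows that it also governs the time-invariant filter, although $\Pi$ is a function of $A$.

## V. Observation of a Fraction of the Nodes

Let $Q=I$ and $S=\sigma E$, where $\sigma>0$ and $E$ is an orthogonal projection of rank $\alpha n$. This describes $\alpha n$ sensors, each with noise variance $1/\sigma$. Then

$$
\varphi(x,s)=\alpha\log\big(1+(1+x)(s+\sigma)\big)+(1-\alpha)\log\big(1+(1+x)s\big).
$$

Hence $\mathcal E=1+g^2m$ depends only on $g$, $\sigma$ and the rational number $\alpha\in(0,1]$. By Theorem 1, it is the almost sure limit of $\operatorname{tr}P$ as $n\to\infty$ with $\alpha$ fixed.

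**Theorem 2.** Let $\zeta$ be the unique solution in $(\max(0,1-g^2),1)$ of

$$
b\,\zeta\,\big(\sigma+\zeta(1+b)\big)=\alpha\sigma g^2,\qquad\text{where } b=g^2-1+\zeta . \tag{6}
$$

Then

$$
\bar{\mathcal I}=\log(1+b)-\frac{(1-\zeta)b}{g^2}+\alpha\log\Big(1+\frac{\sigma}{\zeta(1+b)}\Big). \tag{7}
$$

With $\mathcal E_0=(e^{\bar{\mathcal I}/\alpha}-1)/\sigma$, we have, for all $\alpha$, $\sigma$ and $g$,

$$
\mathcal E_0\le\mathcal E\le1+g^2\mathcal E_0. \tag{8}
$$

**Theorem 3.** Fix $\sigma>0$ and let $\alpha\to0$.

1. *Stable phase.* If $g<1$ is fixed, then $\mathcal E\to1/(1-g^2)$.

2. *Critical window.* If $g^2=1+\theta\sqrt\alpha$ with $\theta\in\mathbb R$ fixed, then
$$
\sqrt\alpha\,\mathcal E\to v\,e^{v^2/2},\qquad v=\frac{\theta+\sqrt{\theta^2+4}}2 .
$$
In particular $\mathcal E\sim\sqrt{e/\alpha}$ at $g=1$.

3. *Unstable phase.* If $g>1$ is fixed, then
$$
\mathcal E\sim\frac{e\,(g^2-1)}{g^3\,\alpha}\,e^{\Lambda/\alpha},\qquad \Lambda=\log g^2-1+\frac1{g^2}.
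$$

Both theorems are proved in Appendix II.

**Remark 2.** None of the three leading terms depends on $\sigma$. A fixed improvement of the sensors therefore does not compensate for their scarcity.

**Remark 3.** Let $Q_c=I$, and let $\mathcal E_c$ be the analogue of $\mathcal E$ when a fraction of the nodes is actuated. Item 4 of Theorem 1 becomes

$$
\mathcal J\to\mathcal E+\mathcal E_c-1+(1-g^{-2})(\mathcal E-1)(\mathcal E_c-1).
$$

The penalties for scarce sensors and scarce actuators add at $g=1$, and they multiply for $g>1$.

## Appendix I. Proof of Theorem 1

### A. Notations

For each fixed $n$, we work in a von Neumann algebra with a faithful normal tracial state $\tau$. It contains a subalgebra $\mathcal D\supset M_n(\mathbb C)$, with $\tau=\operatorname{tr}$ on matrices. It also contains a circular element $a$ that is $*$-free from $\mathcal D$, with $\tau(a^*a)=g^2$ and $\|a\|=2g$. We may enlarge $\mathcal D$ so that it contains an element with any prescribed law in $\mathcal P$.

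Let $\Phi_a$ be the Riccati map with $a$ in place of $A$. Put $V_\nu(s)=\int\log(1+s\lambda)\,\nu(d\lambda)$, so that $V_\nu'=G_\nu$.

The Fuglede–Kadison determinant $\Delta$ is multiplicative on invertible elements [15]. For $T,X\ge0$, it satisfies $\log\Delta(1+TX)=\tau\log(1+T^{1/2}XT^{1/2})$.

### B. Mathematical tools

*1) Asymptotic freeness* [16], [17]. For every noncommutative polynomial $q$ and every tuple $D$ of deterministic matrices of bounded norm,

$$
\operatorname{tr}q(A,A^*,D)-\tau\big(q(a,a^*,D)\big)\to0\quad\text{almost surely}. \tag{9}
$$

No convergence of $D$ is needed. In both the real and the complex case, Wick's formula gives a bias $O(n^{-1})$, and the Gaussian Poincaré inequality gives a variance $O(n^{-2})$.

*2) Polar decomposition* [16]. We have $a=Uh$, where $U$ is a Haar unitary that is $*$-free from $h=(a^*a)^{1/2}$. Thus $U$, $h$ and $\mathcal D$ are free.

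*3) Doubly correlated channel formula.* We use the limiting form of the mutual information formula of [14]. Let $T,Y\ge0$ have laws $\omega,\nu\in\mathcal P$. Let $X$ be free from $T$, with the law that $aYa^*$ has when $Y$ is free from $a$. Then the system

$$
x=g^2G_\nu(r),\qquad r=g^2G_\omega(x)
$$

has a unique nonnegative solution, and

$$
\log\Delta(1+TX)=V_\omega(x)+V_\nu(r)-\frac{xr}{g^2}. \tag{10}
$$

*4) Dimension-free stability.* The next two propositions are proved in Appendix III.

**Proposition 3.** There are $L\in\mathbb N$ and $\kappa>0$, depending only on $(g,d,\varepsilon)$, such that almost surely, for all large $n$,

$$
\|A\|\le3g,\qquad\sum_{j<L}A^jQA^{*j}\ge\kappa I,\qquad\sum_{j<L}A^{*j}SA^j\ge\kappa I. \tag{11}
$$

**Proposition 4.** Let $A,Q,S$ be operators on a Hilbert space that satisfy (11) and $0\le Q,S\le dI$. There are $0<c<M$, depending only on $(g,d,L,\kappa)$, with the following properties. The map $\Phi$ has a unique nonnegative fixed point $\Pi$, we have $cI\le\Pi\le MI$, and

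$$
\|\Phi^k(Y)-\Pi\|\le M(1-c/M)^{\lfloor k/L\rfloor}\qquad\text{for all }Y\ge0,\ k\ge L. \tag{12}
$$

### C. End of proof of Theorem 1

**Step 1: Reduction to the free model.** Propositions 3 and 4 give the first assertion of the theorem.

The bounds (11) also hold for $a$, for every fixed $n$. To see this, apply Proposition 3 to $Q\otimes I_N$ and $S\otimes I_N$ and let $N\to\infty$. By (9), the two sums in (11), formed with $a$, have laws supported in $[\kappa,\infty)$. The operator inequalities follow because $\tau$ is faithful.

Thus $\Phi_a$ has a unique nonnegative fixed point $\pi$, and (12) holds for it with the same constants.

Now write

$$
\mathsf M(Y)=Y-YS^{1/2}(I+S^{1/2}YS^{1/2})^{-1}S^{1/2}Y .
$$

For fixed $k$, the inverses that occur in $\Phi^k(0)$ are inverses of self-adjoint operators with spectra in a fixed compact subset of $[1,\infty)$. They can be approximated uniformly by polynomials.

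Together with (12), this gives the following. For each $\delta>0$, there is one polynomial in $(A,A^*,Q,S^{1/2})$ that is within $\delta$ of $\Pi$ in norm whenever (11) holds. The same polynomial evaluated at $a$ is within $\delta$ of $\pi$. The argument also applies to $\Pi_c$ and its free counterpart $\pi_c$, under the hypotheses of item 4. By (9), for every polynomial $q$,

$$
\operatorname{tr}q(\Pi,\Pi_c,A,A^*,D)-\tau\big(q(\pi,\pi_c,a,a^*,D)\big)\to0\quad\text{almost surely}. \tag{13}
$$

**Step 2: Decoupling.** Let $\mathcal B_0$ be the von Neumann algebra generated by $h$ and $\mathcal D$, and put $\mathcal B_j=U^j\mathcal B_0U^{-j}$ for $j\in\mathbb Z$.

These algebras are free. Indeed, for centered $b_i\in\mathcal B_0$ and indices with $j_i\ne j_{i+1}$,

$$
\tau\Big(\prod_{i=1}^kU^{j_i}b_iU^{-j_i}\Big)=\tau\big(b_1U^{j_2-j_1}b_2\cdots b_kU^{j_1-j_k}\big)=0,
$$

because $U$ is free from $\mathcal B_0$ and its nonzero powers are centered. Let $\mathcal B_+$ be generated by the $\mathcal B_j$ with $j\ge1$, and $\mathcal B_-$ by those with $j\le0$. Then $h$, $\mathcal D$ and $\mathcal B_+$ are free.

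Take $Y_0\ge0$ in $\mathcal D$ and put $Y_k=\Phi_a^k(Y_0)$. Suppose that $Y_k$ belongs to the algebra $\mathcal D\vee\mathcal B_+$. Then

$$
aY_ka^*=U(hY_kh)U^*\in\mathcal B_+,
$$

and so $Y_{k+1}\in\mathcal D\vee\mathcal B_+$. By induction this holds for all $k$, and by norm convergence it holds for $\pi$.

Let $Y$ be $\pi$ or one of the $Y_k$. We have shown that:

- $X=aYa^*$ lies in $\mathcal B_+$, so it is free from $\mathcal D$;
- $Y$ is free from $h$, so $X$ has the law it would have if $Y$ were free from $a$.

Formula (10) therefore applies to $X$ and to any $T\ge0$ in $\mathcal D$.

**Step 3: Proof of Proposition 1.** Keep $Y$ and $X$ as above. Let $\nu$ and $\nu'$ be the laws of $Y$ and $\Phi_a(Y)$. Put

$$
p=X+Q,\qquad T_s=(1+(S+s)Q)^{-1}(S+s).
$$

The matrix $T_s$ is Hermitian, nonnegative and nonzero. We have the factorizations

$$
1+s\Phi_a(Y)=\big(1+(S+s)p\big)(1+Sp)^{-1},
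$$

$$
1+(S+s)p=\big(1+(S+s)Q\big)(1+T_sX).
$$

The second one, with a scalar $x$ in place of $X$, gives $\varphi(x,s)=\varphi(0,s)+\tau\log(1+xT_s)$. So the system attached to (10) for $T=T_s$ is exactly (3), which therefore has a unique solution. Taking determinants yields

$$
V_{\nu'}(s)+\log\Delta(1+Sp)=\varphi(x,s)+V_\nu(r)-\frac{xr}{g^2}. \tag{14}
$$

The solution $(x,r)$ is smooth in $s$. This is clear if $\nu=\delta_0$. Otherwise $x,r>0$ and

$$
r|G_\nu'(r)|<G_\nu(r)=\frac x{g^2},\qquad x|\varphi_{xx}|<\varphi_x=\frac r{g^2}.
$$

The Jacobian $1-g^4G_\nu'(r)\varphi_{xx}$ of (3) is then positive, and the implicit function theorem applies.

By (3), the right side of (14) is stationary in $x$ and $r$. Differentiating in $s$ gives $G_{\nu'}(s)=\varphi_s(x,s)$. Since the law of $Y_0$ is arbitrary, $\mathcal R$ is well defined on $\mathcal P$ and $\nu'=\mathcal R\nu$.

Taking $Y=\pi$ shows that the law $\mu_n$ of $\pi$ is a fixed point of $\mathcal R$. If $Y_0$ has law $\nu$, then $Y_k$ has law $\mathcal R^k\nu$, and the resolvent identity gives

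$$
|G_{\mathcal R^k\nu}(s)-G_{\mu_n}(s)|\le\|Y_k-\pi\|.
$$

By (12), this proves the geometric convergence and the uniqueness of the fixed point.

**Step 4: Proof of Proposition 2.** Take $Y=\pi$, and let $(x(s),r(s))$ solve (3) with $\nu=\mu_n$. The function $r$ is continuous and $r(0)>0$.

Since $c\le\pi\le M$, we have $x\le g^2M$ and

$$
\frac{rc}{1+rc}\le rG_{\mu_n}(r)=x\varphi_x(x,s)\le\operatorname{tr}\big(x(Q+x)^{-1}\big)\le1-\frac{\varepsilon}{d+g^2M}.
$$

Hence $r$ is bounded, and $r(s_*)=s_*$ for some $s_*>0$. By (3) and (4), the pair $(x(s_*),s_*)$ solves (5). At this point the two terms $V_{\mu_n}(s_*)$ in (14) cancel, which leaves

$$
\log\Delta(1+Sp)=\bar{\mathcal I},\qquad p=a\pi a^*+Q. \tag{15}
$$

For uniqueness we use the scaling argument of Yates [18]. With $t=1/s$, system (5) reads $(x,t)=F(x,t)$, where

$$
F_1=g^2\operatorname{tr}\big((Q+x)^{-1}+S+t^{-1}\big)^{-1},\qquad
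F_2=\Big[g^2\operatorname{tr}\big((S+t^{-1})^{-1}+Q+x\big)^{-1}\Big]^{-1}.
$$

Both components are increasing in $x$ and in $t$. For $\lambda>1$, the vector $\lambda^{-1}F(\lambda x,\lambda t)$ is obtained from $F(x,t)$ by replacing $(Q,S)$ with $(Q/\lambda,\lambda S)$. This strictly decreases both components.

Suppose that $z\ne z'$ are positive fixed points. After exchanging them if necessary, $\lambda=\max_i z_i'/z_i>1$. Then

$$
z'=F(z')\le F(\lambda z)<\lambda z
$$

in both components, which contradicts the choice of $\lambda$.

**Step 5: Conclusion.** Items 1 and 3 follow from (13), (15) and polynomial approximation on a fixed compact interval.

By Step 2, $X=a\pi a^*$ is free from $\mathcal D$ and $\tau(X)=\tau(h^2)\tau(\pi)=g^2m$. This gives item 2.

For item 4, the map $Y\mapsto a^*Ya=hU^*YUh$ preserves $\mathcal B_-$. Hence $\pi_c$ and $p_c=a^*\pi_ca+Q_c$ lie in $\mathcal B_-$, and they are free from $X\in\mathcal B_+$. Since $a^*$ is also circular, the computation for item 2 applies to $p_c$. Therefore

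$$
\tau(p_cQ)=\operatorname{tr}(Q_cQ)+g^2m_c\operatorname{tr}Q,
$$

$$
\tau\big(X(p_c-\pi_c)\big)=g^2m\big(\operatorname{tr}Q_c+g^2m_c-m_c\big).
$$

Adding these two identities and using (2) and (13) proves item 4. ∎

## Appendix II. Proof of Theorems 2 and 3

Write $G=G_{\mu_n}$ and $V=V_{\mu_n}$. For given $(x,s)$, put $y=1+x$ and $w=y\varphi_x(x,s)$. Direct differentiation gives

$$
\varphi_s=y(1-w),\qquad w=s\varphi_s+\frac{\alpha\sigma y}{1+y(s+\sigma)}. \tag{16}
$$

### A. Proof of Theorem 2

At the solution of (5), put $\zeta=1/y$ and $b=ys$. Then $b=g^2w$ and $1-\zeta=g^2(1-w)$, so $b=g^2-1+\zeta>0$. Also

$$
s\varphi_s=\frac{xs}{g^2}=\frac{(1-\zeta)b}{g^2}.
$$

The second identity in (16) now becomes (6). The left side of (6) is strictly increasing on the stated interval, so the root is unique. Substitution in the definition of $\bar{\mathcal I}$ gives (7).

By (15), $\bar{\mathcal I}=\tau\log(1+\sigma EpE)$. The element $p=X+1$ is free from $E$, so $\tau(EpE)=\alpha\mathcal E$. Jensen's inequality on the range of $E$ gives

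$$
\bar{\mathcal I}\le\alpha\log(1+\sigma\mathcal E),
$$

which is the lower bound in (8).

Let $(x_0,r_0)$ solve (3) for $\nu=\mu_n$ and $s=0$, and put $y_0=1+x_0$. By (14) and (15),

$$
\bar{\mathcal I}=\alpha\log(1+\sigma y_0)+\Gamma,\qquad\Gamma=V(r_0)-r_0G(r_0). \tag{17}
$$

Since $V$ is concave and $V(0)=0$, we have $\Gamma\ge0$, and so $y_0\le\mathcal E_0$. By (4),

$$
(1-\alpha)y_0\le m=\varphi_s(x_0,0)\le y_0. \tag{18}
$$

This proves the upper bound in (8). ∎

### B. Stable phase and critical window

Equation (6) implies $b\zeta\le\alpha g^2$.

Let $g<1$ be fixed. Then $\zeta>1-g^2$, so $b=O(\alpha)$ and $\zeta\to1-g^2$. The first two terms of (7) equal $\log(1+b)-b+b^2/g^2=O(\alpha^2)$. Hence $\mathcal E_0\to1/(1-g^2)$. On the other hand, $\pi\le p$ gives $\mathcal E\le1+g^2\mathcal E$. Together with (8), this proves item 1.

In the two other regimes, $\zeta\to0$, and (6) gives $b\zeta\sim\alpha g^2$. Rewrite (7) as

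$$
\bar{\mathcal I}=\Lambda+\Big[\log\Big(1+\frac\zeta{g^2}\Big)-\frac\zeta{g^2}\Big]+\frac{b\zeta}{g^2}+\alpha\log\Big(1+\frac{\sigma}{\zeta(g^2+\zeta)}\Big). \tag{19}
$$

Let $g^2=1+\theta\sqrt\alpha$. Then $\zeta/\sqrt\alpha$ converges to the positive root of $z(z+\theta)=1$, which is $1/v$. Moreover $\Lambda/\alpha\to\theta^2/2$. Since $\theta=v-1/v$, equation (19) gives

$$
\frac{\bar{\mathcal I}}\alpha=\frac{\theta^2}2-\frac1{2v^2}+1+\log\frac{\sigma v}{\sqrt\alpha}+o(1)=\frac{v^2}2+\log\frac{\sigma v}{\sqrt\alpha}+o(1).
$$

As $g\to1$, the two bounds in (8) are asymptotically equivalent. This proves item 2.

### C. Unstable phase

Let $g>1$ be fixed. Then $\zeta\sim\alpha g^2/(g^2-1)$, and (19) gives

$$
\mathcal E_0\sim\frac{e\,(g^2-1)}{g^4\alpha}\,e^{\Lambda/\alpha}.
$$

It suffices to prove that

$$
\Gamma/\alpha\to\log g. \tag{20}
$$

Indeed, (17) then gives $y_0\sim\mathcal E_0/g$, and (18) gives $\mathcal E\sim g^2y_0\sim g\,\mathcal E_0$.

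*A change of variable.* The map $s\mapsto u=sG(s)$ is an increasing bijection from $[0,\infty)$ to $[0,1)$. Define the decreasing function $K$ by $K(u)=\log G(s)$. With $(x,r)$ the solution of (3) for $\nu=\mu_n$, put $u^+=rG(r)$. Equations (3), (4) and (16) become

$$
w=u+\frac{\alpha\sigma y}{1+y(s+\sigma)},\qquad u^+=\frac xy\,w,\qquad K(u)-K(u^+)=\psi(w)+\log\frac yx, \tag{21}
$$

where $\psi(u)=\log(g^2(1-u))$. The function $\psi$ is decreasing and vanishes at $u_*=1-g^{-2}$.

*A lower bound on $K$.* By (21), $u^+\le w\le u+\alpha$. Therefore

$$
K(u)\ge K(u+\alpha)+\psi(u+\alpha)\qquad\text{whenever }u+\alpha<1. \tag{22}
$$

Since $p\ge1$, we have $\pi=(p^{-1}+S)^{-1}\ge1/(1+\sigma)$. This gives $G(s)\ge(1-u)/(1+\sigma)$, so $K(u_*)$ is bounded below uniformly in $\alpha$.

Fix $\eta\in(0,u_*/2)$. Apply (22) $\lfloor\eta/(2\alpha)\rfloor$ times, starting from $u_*-\eta$. Each application contributes at least $\psi(u_*-\eta/2)>0$. Hence there is $c_\eta>0$ such that, for small $\alpha$,

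$$
K(u)\ge c_\eta/\alpha\qquad\text{on }[0,u_*-\eta].
$$

For $u\le u_*-\eta-\alpha$, it follows that $x=g^2e^{K(u^+)}\ge e^{c_\eta/\alpha}$ and $s=ue^{-K(u)}\le e^{-c_\eta/\alpha}$. Uniformly in this range, (21) reduces to

$$
u^+=u+\alpha+O(e^{-c_\eta/\alpha}),\qquad K(u)-K(u^+)=\psi(u+\alpha)+O(e^{-c_\eta/\alpha}). \tag{23}
$$

*Comparison of two orbits.* Fix $t\in(0,1)$. Let $(u_j)$ and $(\tilde u_j)$ be the orbits of $0$ and $\alpha t$ under $u\mapsto u^+$, and put $N=\lfloor(u_*-2\eta)/\alpha\rfloor$.

By (23), for $j\le N+1$ we have $u_j=j\alpha$ and $\tilde u_j=(j+t)\alpha$, up to exponentially small errors. In particular $u_N<\tilde u_N<u_{N+1}$ for small $\alpha$. Hence

$$
0\le K(u_N)-K(\tilde u_N)\le K(u_N)-K(u_{N+1})=\psi(u_*-2\eta)+o(1).
$$

Summing (23) along both orbits gives

$$
K(0)-K(\alpha t)=K(u_N)-K(\tilde u_N)+\sum_{j=1}^N\big[\psi(j\alpha)-\psi((j+t)\alpha)\big]+o(1).
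$$

The sum converges to $t\,[\psi(0)-\psi(u_*-2\eta)]$. Letting $\alpha\to0$ and then $\eta\to0$, we obtain

$$
K(0)-K(\alpha t)\to t\log g^2 .
$$

*Evaluation of $\Gamma$.* Since $u_1=r_0G(r_0)$, integration by parts gives

$$
\Gamma=-\int_0^{r_0}sG'(s)\,ds=-\int_0^{u_1}uK'(u)\,du=\int_0^{u_1}\big[K(u)-K(u_1)\big]\,du .
$$

By (23), $u_1/\alpha\to1$ and $K(0)-K(u_1)\to\log g^2$. The integrand is therefore bounded, and dominated convergence yields

$$
\frac\Gamma\alpha\to\int_0^1(1-t)\log g^2\,dt=\log g .
$$

This is (20), and item 3 follows. ∎

## Appendix III. Proof of Propositions 3 and 4

### A. Proof of Proposition 3

We use the classical staircase reduction of a controllable pair (see [7]), together with the following consequence of the Bai–Yin limits [19] and Gaussian concentration. Consider an $N_1\times N_2$ matrix with i.i.d. centered Gaussian entries of variance $g^2/n$, where $N_i/n\to\beta_i>0$. Its largest and smallest singular values converge to $g(\sqrt{\beta_1}+\sqrt{\beta_2})$ and $g|\sqrt{\beta_1}-\sqrt{\beta_2}|$, and deviations of fixed size have exponentially small probability. This already gives $\|A\|\le3g$.

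By Assumptions 1 and 2, at least $\varepsilon n/(2d)$ eigenvalues of $Q$ are at least $\varepsilon/2$. Put

$$
\ell=\lceil2d/\varepsilon\rceil,\qquad k=\Big\lfloor\frac{n}{\ell+1/2}\Big\rfloor .
$$

Choose a $k$-dimensional subspace $W_0$, with orthogonal projection $E_0$, such that $Q\ge\frac\varepsilon2E_0$. Define recursively

$$
\mathcal K_j=W_0\oplus\dots\oplus W_j,\qquad B_j=\operatorname{Proj}_{\mathcal K_j^\perp}A|_{W_j},\qquad W_{j+1}=B_jW_j .
$$

The spaces $W_0,\dots,W_j$ are determined by the restrictions of $A$ to $W_0,\dots,W_{j-1}$, and $W_j$ is orthogonal to the latter spaces. Conditionally on these restrictions, $B_j$ is therefore an i.i.d. Gaussian matrix of size $(n-(j+1)k)\times k$, for $0\le j<\ell$.

The ratio of its two dimensions tends to $\ell-j-\frac12$, which differs from $1$. Hence there is $\kappa_1>0$ such that almost surely, for large $n$, the smallest singular value of every $B_j$ is at least $\kappa_1$. The maps $B_j$ are injective for $j\le\ell-2$. The last one is onto $\mathcal K_{\ell-1}^\perp$, so $\mathcal K_\ell$ is the whole space.

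Every $\xi\in\mathcal K_{j+1}$ can be written $\xi=A\xi'+\xi''$, with $\xi',\xi''\in\mathcal K_j$ and

$$
\|\xi'\|\le\|\xi\|/\kappa_1,\qquad\|\xi''\|\le(1+3g/\kappa_1)\|\xi\|.
$$

To obtain this, choose $\xi'\in W_j$ of least norm such that $B_j\xi'$ is the component of $\xi$ in $W_{j+1}$.

By induction, every vector has the form $\xi=\sum_{j\le\ell}A^j\xi_j$, with $\xi_j\in W_0$ and $\sum_j\|\xi_j\|^2\le C_1\|\xi\|^2$. Here $C_1$ depends only on $(g,d,\varepsilon)$. Applying the Cauchy–Schwarz inequality to $\|\xi\|^2=\sum_j\langle E_0A^{*j}\xi,\xi_j\rangle$ gives

$$
\sum_{j\le\ell}\|E_0A^{*j}\xi\|^2\ge\|\xi\|^2/C_1.
$$

This is the second bound in (11), with $L=\ell+1$ and $\kappa=\varepsilon/(2C_1)$. The same argument applied to $(A^*,S)$ gives the third. ∎

### B. Proof of Proposition 4

Contraction properties of Riccati maps are classical [20]. We give an argument whose constants do not depend on the dimension.

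Completing the square shows that

$$
\langle\xi,\mathsf M(Y)\xi\rangle=\min_\eta\Big\{\big\langle\xi-S^{1/2}\eta,\;Y(\xi-S^{1/2}\eta)\big\rangle+\|\eta\|^2\Big\}. \tag{24}
$$

Thus $\mathsf M$, $\Phi$ and $\Psi=\Phi^L$ are monotone and concave. From $\mathsf M(Y)=Y^{1/2}(I+Y^{1/2}SY^{1/2})^{-1}Y^{1/2}$ we also get

$$
\frac{Y}{1+d\|Y\|}\le\mathsf M(Y)\le Y .
$$

*Lower bound.* The first $L$ iterates $Y_j=\Phi^j(0)$ are bounded in terms of $(g,d,L)$. So there is $\lambda\in(0,1)$, depending only on these constants, such that $Y_{j+1}\ge\lambda(AY_jA^*+Q)$ for $j<L$. By (11),

$$
\Psi(Y)\ge\Psi(0)\ge cI,\qquad c=\lambda^L\kappa .
$$

*Upper bound.* Put $W=\sum_{j<L}A^{*j}SA^j$. Given $\xi_0$, define, for $0\le j<L$,

$$
\eta_j=S^{1/2}A^{L-1-j}W^{-1}A^{*(L-1)}\xi_0,\qquad\xi_{j+1}=A^*(\xi_j-S^{1/2}\eta_j).
$$

Then $\xi_L=0$. Applying (24) $L$ times gives

$$
\langle\xi_0,\Psi(Y)\xi_0\rangle\le\sum_{j<L}\Big(\|\eta_j\|^2+d\,\|\xi_j-S^{1/2}\eta_j\|^2\Big)\le M\|\xi_0\|^2,
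$$

where $M>c$ depends only on $(g,d,L,\kappa)$, and not on $Y$.

*Contraction.* Suppose that $Y\ge(1-t)Y'$, with $Y'\ge0$ and $t\in[0,1]$. Monotonicity, concavity and the bound $\Psi(0)\ge(c/M)\Psi(Y')$ give

$$
\Psi(Y)\ge(1-t)\Psi(Y')+t\Psi(0)\ge\big(1-t(1-c/M)\big)\Psi(Y').
$$

Start from $t=1$, iterate, and exchange the roles of $Y$ and $Y'$. For all $Y,Y'\ge0$ and $j\ge1$, this yields

$$
\|\Psi^j(Y)-\Psi^j(Y')\|\le M(1-c/M)^j .
$$

The same bound holds for $\|\Phi^k(Y)-\Phi^{k'}(Y')\|$ whenever $k,k'\ge jL$. All orbits of $\Phi$ therefore converge in norm to one limit. By continuity this limit is the unique nonnegative fixed point, and (12) follows. ∎

## References

[1] R. E. Kalman, "A new approach to linear filtering and prediction problems," *J. Basic Eng.*, vol. 82, 1960.

[2] B. D. O. Anderson and J. B. Moore, *Optimal Filtering*. Prentice-Hall, 1979.

[3] K. J. Åström, *Introduction to Stochastic Control Theory*. Academic Press, 1970.

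[4] R. M. May, "Will a large complex system be stable?" *Nature*, vol. 238, 1972.

[5] F. Pasqualetti, S. Zampieri, and F. Bullo, "Controllability metrics, limitations and algorithms for complex networks," *IEEE Trans. Control Netw. Syst.*, vol. 1, 2014.

[6] G. Yan, G. Tsekenis, B. Barzel, J.-J. Slotine, Y.-Y. Liu, and A.-L. Barabási, "Spectrum of controlling and observing complex networks," *Nature Physics*, vol. 11, 2015.

[7] A. Tsiamis, I. Ziemann, M. Morari, N. Matni, and G. J. Pappas, "Learning to control linear systems can be hard," arXiv:2205.14035, 2022.

[8] A. Vakili and B. Hassibi, "A Stieltjes transform approach for studying the steady-state behavior of random Lyapunov and Riccati recursions," in *Proc. IEEE Conf. Decision and Control*, 2008.

[9] B. Kołodziejek and K. Szpojankowski, "On the empirical spectral distribution of matrix perpetuities," arXiv:2605.31054, 2026.

[10] V. M. Preciado and M. A. Rahimian, "Controllability Gramian spectra of random networks," in *Proc. American Control Conf.*, 2016.

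[11] J. A. Zavatone-Veth, "Stationary covariance spectra of discrete-time non-normal random recurrent dynamics," arXiv:2606.31944, 2026.

[12] P. Feng, "Covariance spectra of random linear systems near instability," arXiv:2610.34920, 2026.

[13] U. Haagerup and F. Larsen, "Brown's spectral distribution measure for R-diagonal elements in finite von Neumann algebras," *J. Funct. Anal.*, vol. 176, 2000.

[14] W. Hachem, O. Khorunzhiy, P. Loubaton, J. Najim, and L. Pastur, "A new approach for mutual information analysis of large dimensional multi-antenna channels," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[15] B. Fuglede and R. V. Kadison, "Determinant theory in finite factors," *Ann. of Math.*, vol. 55, 1952.

[16] D. V. Voiculescu, K. J. Dykema, and A. Nica, *Free Random Variables*. American Mathematical Society, 1992.

[17] J. A. Mingo and R. Speicher, *Free Probability and Random Matrices*. Springer, 2017.

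[18] R. D. Yates, "A framework for uplink power control in cellular radio systems," *IEEE J. Sel. Areas Commun.*, vol. 13, 1995.

[19] Z. D. Bai and J. W. Silverstein, *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed. Springer, 2010.

[20] P. Bougerol, "Kalman filtering with random coefficients and contractions," *SIAM J. Control Optim.*, vol. 31, 1993.
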